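\documentclass[11pt]{article}
\usepackage[body={16.6cm,23cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1:}\ }

\title{A short proof of the star-triangle relation\\ with discrete and continuous spin variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Kels's star-triangle relation for the lens elliptic gamma function, and of the six-parameter summation/integration identity behind it. The parameters never leave the domain on which the identity is stated, and all integrals are along straight lines. On this domain the ratio of the two sides is holomorphic, so a single difference equation forces its non-constant Fourier coefficients to vanish. A Poisson kernel then gives the constant. No second difference equation, density argument, pinched contour or analytic continuation of the integral is needed.
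\end{abstract}

\section{Introduction}

An Ising type lattice model has commuting transfer matrices when its Boltzmann weights obey the star-triangle relation \cite{Baxter}. Bazhanov and Sergeev \cite{BS} found a solution with continuous spins, for which the relation is a form of Spiridonov's elliptic beta integral \cite{Sp01}. Yamazaki \cite{Yam} used the lens elliptic gamma function \cite{BNY} to give each spin an additional component in $\Z/r\Z$. Kels \cite{Kels} proved the star-triangle relation for these weights, by evaluating a sum of $r$ integrals that depends on six complex and six integer parameters.

The proof in \cite{Kels} adapts Spiridonov's proof \cite{Sp07} for $r=1$. It derives one difference equation for each elliptic nome, and deforms the contour so that both can be iterated. For incommensurate nomes this gives a dense set of shifts, so the ratio of the two sides is constant. The constant is found from poles that pinch the contour, and analytic continuation removes the restrictions made along the way. Spiridonov \cite{Sp18} extended the identity by the method of \cite{Sp07}. Very recently \c{C}etin, Gahramanov and Sa\u{g}lam \cite{CGS} gave a compact proof of a companion identity, which goes through the same stages. A different proof, by Kels and Yamazaki \cite{KY}, follows Rains \cite{Rains}: it obtains a dense set of cases of a multivariate transformation from determinants, and then specialises.

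The proof given here keeps one difference equation and drops the other stages. It rests on the observation that the product side has neither zeros nor poles on the domain where the identity is stated. The ratio of the two sides therefore has a Fourier series on that whole domain, and the difference equation can be read off coefficient by coefficient. The constant is the mass of a Poisson kernel on the original contour. In addition, the two components of a spin are treated as one element of a group. Arithmetic modulo $r$ is then confined to a few elementary identities, and the theta function identity that is needed becomes a sum of four residues.

Several ingredients are taken from earlier work. The difference equation and the limit that fixes the constant are those of \cite{Sp07,Kels}. The closest argument is that of Ito and Noumi \cite{IN} for the elliptic Selberg integral, with $r=1$. They use the function $g$ of \eqref{gdef} below, and they also deduce constancy from holomorphy of the ratio and shifts by one nome. To do so they assume the other nome to be small, and they compute the constant with deformed cycles. Another way of using only one nome, by a power series expansion in the other, is indicated in \cite{Sp07}. The Poisson kernel is a version of the delta function limit of the Boltzmann weights noted in \cite{BS,Kels}.

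Section \ref{sec:str} states the star-triangle relation. Appendix \ref{app:proof} states the summation/integration identity, derives the star-triangle relation from it, and proves it. Appendices \ref{app:theta} and \ref{app:useful} verify the auxiliary formulas. No result on elliptic hypergeometric series or integrals is assumed.

\subsection{The square lattice model}

Fix an integer $r\geq1$. Each site of the square lattice carries a spin
\begin{equation}
s=(x,m),\qquad 0\leq x<\pi,\qquad m=0,1,\ldots,\lfloor r/2\rfloor\,.
\end{equation}
A site contributes a factor $\cS(s)$ to the weight of a configuration. An edge joining spins $s,s'$ contributes $\W_\alpha(s,s')$ if it is horizontal and $\W_{\eta-\alpha}(s,s')$ if it is vertical, where $\alpha$ is the spectral parameter and $\eta$ the crossing parameter. The star-triangle relation says that summing and integrating over the centre of a three-pointed star gives the weight of a triangle.

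\section{The star-triangle relation with discrete and continuous spins}\label{sec:str}

The weights in this section are those of \cite{Kels}. Let
\begin{equation}
p=\e^{\ii\pi\sigma},\qquad q=\e^{\ii\pi\tau},\qquad \eta=-\ii\pi(\sigma+\tau)/2,\qquad \im\sigma,\ \im\tau>0\,,
\end{equation}
so that $pq=\e^{-2\eta}$, and write $(x;q)_\infty=\prod_{j\geq0}(1-xq^j)$. Congruences are modulo $r$ throughout. Let $N(m)$ be the $r$-periodic function on $\Z$ that equals $m(r-m)$ for $0\leq m\leq r$. The lens elliptic gamma function is
\begin{equation}\label{Phi}
\Phi_{r,m}(z)=\prod_{\substack{j,k\geq0\\ j-k\equiv-m}}\bigl(1-\e^{2\ii z}p^{2j+1}q^{2k+1}\bigr)\prod_{\substack{j,k\geq0\\ j-k\equiv m}}\bigl(1-\e^{-2\ii z}p^{2j+1}q^{2k+1}\bigr)^{-1}.
\end{equation}
Sorting the factors by the sign of $j-k$ gives the product of two elliptic gamma functions used in \cite{Kels}. The edge and site weights are
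\begin{align}
\W_\alpha(s_1,s_2)&=\frac{1}{\kappa(\alpha)}\prod_{\pm}\e^{-2\alpha N(m_1\pm m_2)/r}\,\frac{\Phi_{r,m_1\pm m_2}(x_1\pm x_2+\ii\alpha)}{\Phi_{r,m_1\pm m_2}(x_1\pm x_2-\ii\alpha)}\,,\label{W}\\
\cS(s)&=\frac{\varepsilon_m}{\pi}\,(p^{2r};p^{2r})_\infty(q^{2r};q^{2r})_\infty\,\e^{2\eta N(2m)/r}\,\Phi_{r,2m}(2x-\ii\eta)\,\Phi_{r,-2m}(-2x-\ii\eta)\,,\label{S}
\end{align}
where $\varepsilon_m=\frac12$ if $2m\equiv0$ and $\varepsilon_m=1$ otherwise. The normalisation is
\begin{equation}\label{kappa}
\kappa(\alpha)=\exp\sum_{n\neq0}\frac{\e^{4\alpha n}\bigl((pq)^{rn}-(pq)^{-rn}\bigr)}{n\bigl((pq)^{2n}-(pq)^{-2n}\bigr)(p^{rn}-p^{-rn})(q^{rn}-q^{-rn})}\,.
\end{equation}
For $0<\re\alpha<\re\eta$ it satisfies (see Appendix \ref{app:useful})
\begin{equation}\label{kappaeq}
\kappa(\eta-\alpha)=\Phi_{r,0}\bigl(\ii(\eta-2\alpha)\bigr)\,\kappa(\alpha)\,.
\end{equation}

The result of \cite{Kels} is that, for all spins $s_1,s_2,s_3$, and for $\alpha_1+\alpha_2+\alpha_3=\eta$ with each $\re\alpha_l>0$,
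\begin{equation}\label{str}
\sum_{m_0=0}^{\lfloor r/2\rfloor}\int_0^\pi dx_0\;\cS(s_0)\prod_{l=1}^3\W_{\eta-\alpha_l}(s_l,s_0)=\W_{\alpha_1}(s_2,s_3)\,\W_{\alpha_2}(s_1,s_3)\,\W_{\alpha_3}(s_2,s_1)\,.
\end{equation}
This includes the physical regime $p=q^*$, $0<\alpha_l<\eta$. It is a special case of the identity \eqref{main}, which is proved in Appendix \ref{app:proof} for all $r$, all nomes and all admissible parameters.

\section{Conclusion}

The star-triangle relation \eqref{str} and the identity \eqref{main} follow from one sum of residues, one parallel shift of a line of integration, a comparison of Fourier coefficients, and the Poisson kernel. All that the argument uses about the poles of the lens elliptic gamma function is a half-plane that is free of them, together with the leading coefficient at the origin. For $r=1$ it proves the elliptic beta integral.

The limiting cases discussed in \cite{Kels} and the extensions in \cite{Sp18,KY,CGS} have not been considered here. It would be interesting to know how far the proofs of the multivariate identities can be shortened in the same way.

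\appendix

\section{Proof of \eqref{str}}\label{app:proof}

Let $X=\mathbb{C}\times\Z/r\Z$. For $v=(z,m)\in X$ put $\im v=\im z$, and call a function on $X$ holomorphic if it is holomorphic in $z$ for each $m$. Introduce the elements
\begin{equation}
P=(\pi\sigma,-1),\qquad Q=(\pi\tau,1),\qquad C=P+Q=(2\ii\eta,0),\qquad T=(2\pi,0)\,,
\end{equation}
the character $\chi(v)=\e^{\ii(z-2\pi m)/r}$ of $X$, and the constant $\lambda=(p^r;p^r)_\infty(q^r;q^r)_\infty$. In the normalisation of \cite[Appendix A]{Kels}, the lens elliptic gamma function is
\begin{equation}\label{Gamma}
\Gamma(v)=\e^{\varphi(v)}\,\frac{E(C-v)}{E(v)}\,,\qquad E(v)=\prod_{\substack{j,k\geq0\\ j-k\equiv m}}\bigl(1-\e^{\ii z}p^jq^k\bigr)\,,
\end{equation}
where
\begin{equation}\label{varphi}
\varphi(v)=\frac{m(r-m)}{2r}\Bigl(-\eta-\ii z+\frac{\zeta}{3}(2m-r)\Bigr)\quad(0\leq m\leq r),\qquad \zeta=\ii\pi\Bigl(1+\frac{\tau-\sigma}{2}\Bigr)\,.
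\end{equation}
From now on a sign $\pm$ in an argument stands for a product over both choices, as in $\Gamma(v\pm w)=\Gamma(v+w)\Gamma(v-w)$.

The zeros of $E$ have $\im v\leq0$, with equality only on $\Z T$. Therefore
\begin{equation}\label{hol}
\Gamma\ \text{has no poles in}\ \{\im v\geq0\}\setminus\Z T,\qquad 1/\Gamma\ \text{has no poles in}\ \{\im v<\im C\}\,.
\end{equation}
From \eqref{varphi} one has $\varphi(C-v)=-\varphi(v)$, and
\begin{equation}\label{refl}
\Gamma(v)\,\Gamma(C-v)=1,\qquad \Gamma(v+T)=\e^{-\ii\pi m(r-m)/r}\,\Gamma(v)\,.
\end{equation}
The last factor is the same for every integer representative $m$. In particular $\Gamma$ has period $4\pi r$ in $z$.

The function $\theta(v)=\Gamma(v+P)/\Gamma(v)$ is holomorphic on $X$. Its zeros are simple and form the subgroup $\Lambda=\Z Q+\Z T$, and
\begin{equation}\label{theta}
\theta(v+Q)=\theta(-v)=-\chi(-v)\,\theta(v),\qquad \theta(v+T)=-\e^{\ii\pi(1-2m)/r}\,\theta(v)\,.
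\end{equation}
These properties of $\theta$ are checked in Appendix \ref{app:useful}.

For $a=(a_1,\ldots,a_6)$ with $a_j=(t_j,u_j)\in X$, and $w=(z,y)\in X$, define
\begin{equation}
\Delta_a(w)=\frac{\prod_{j=1}^6\Gamma(a_j\pm w)}{\Gamma(\pm2w)}\,,\qquad
I(a)=\frac{\lambda}{4\pi}\sum_{y=0}^{r-1}\int_0^{2\pi}\Delta_a(z,y)\,dz\,,\qquad
R(a)=\prod_{j<k}\Gamma(a_j+a_k)\,.
\end{equation}
Call $a$ {\it admissible} if all $\im t_j>0$ and $a_1+\cdots+a_6=C$, that is, $\sum t_j=2\ii\eta$ and $\sum u_j\equiv0$. The summation/integration identity of \cite{Kels} is
\begin{equation}\label{main}
\boxed{\;I(a)=R(a)\quad\text{for every admissible } a.\;}
\end{equation}
Its version with deformed contours, for other values of the $t_j$, is the analytic continuation of this statement.

The integrand $\Delta_a$ is even in $w$. For admissible $a$ it also has period $2\pi$ in $z$. Indeed, by \eqref{refl} the shift $w\to w+T$ multiplies it by $\e^{-\ii\pi K/r}$, where
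\[
K=\sum_j2y(r-2u_j)-8ry=4y\Bigl(r-\sum_ju_j\Bigr)\in2r\Z\,.
\]

\step{The identity \eqref{main} implies \eqref{str}}
Let a hat indicate that $(\sigma,\tau)$ is replaced by $(2\sigma,2\tau)$, so that $\hat C=(4\ii\eta,0)$. Comparing \eqref{Phi} with \eqref{Gamma} gives
\[
\hat\Gamma(2\ii\eta-2z,m)=\e^{\ii zN(m)/r+d_m}\,\Phi_{r,m}(z)\,,
\]
where $d_m=-d_{-m}$ does not depend on $z$. Put $w_l=(-2x_l,m_l)$. By the first formula in \eqref{refl}, the weights \eqref{W}, \eqref{S} and the relation \eqref{kappaeq} become
\[
\W_\alpha(s_j,s_k)=\frac{\hat\Gamma\bigl((2\ii(\eta-\alpha),0)\pm w_j\pm w_k\bigr)}{\kappa(\alpha)}\,,\qquad
\cS(s_0)=\frac{\varepsilon_{m_0}\hat\lambda}{\pi\,\hat\Gamma(\pm2w_0)}\,,\qquad
\frac{\kappa(\eta-\alpha)}{\kappa(\alpha)}=\hat\Gamma(4\ii\alpha,0)\,.
\]
Let $a$ consist of the six elements $(2\ii\alpha_l,0)+w_l$ and $(2\ii\alpha_l,0)-w_l$, $l=1,2,3$. They have positive imaginary parts and sum to $\hat C$. Since $\hat\Delta_a$ is even and periodic, the sum over $m_0$ with weights $\varepsilon_{m_0}$ is half the sum over $\Z/r\Z$. Thus the left side of \eqref{str} is $\hat I(a)/\prod_l\kappa(\eta-\alpha_l)$. In $\hat R(a)$, the three pairs with equal $l$ give $\prod_l\kappa(\eta-\alpha_l)/\kappa(\alpha_l)$. The other twelve give $\prod_l\kappa(\alpha_l)$ times the right side of \eqref{str}. So $\hat I(a)=\hat R(a)$ is exactly \eqref{str}.

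\bigskip
It remains to prove \eqref{main}. If $a$ is admissible, then $0<\im(a_j+a_k)<\im C$ for $j\neq k$. By \eqref{hol}, $R(a)$ is finite and non-zero, and $\Delta_a$ has no poles with $\im w=0$. Hence
\[
F(a)=I(a)/R(a)
\]
is holomorphic on the whole set of admissible $a$, and is symmetric in $a_1,\ldots,a_6$. It is shown in three steps that $F=1$.

\step{Step 1. The difference equation}
In this step let $a_1+\cdots+a_6=Q$, with all $\im a_j>0$. Adding $P$ to $a_j$ gives an admissible tuple $a^{(j)}$, and
\begin{equation}\label{shift}
\Delta_{a^{(j)}}(w)=\Delta_a(w)\,\theta(a_j\pm w)\,,\qquad R(a^{(j)})=R(a)\prod_{k\neq j}\theta(a_j+a_k)\,.
\end{equation}
The claim is that $F(a^{(j)})$ does not depend on $j$. Put
\begin{equation}\label{gdef}
g(w)=\chi(-w)\,\frac{\prod_{j=1}^6\theta(a_j+w)}{\theta(2w)}\,,\qquad
G(w)=\Delta_a(w)\,g(w)=\chi(-w)\,\frac{\prod_{j=1}^6\Gamma(a_j+P+w)\,\Gamma(a_j-w)}{\Gamma(P+2w)\,\Gamma(-2w)}\,.
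\end{equation}
The sum of residues in Appendix \ref{app:theta} gives
\begin{equation}\label{four}
\theta(a_1\pm w)\prod_{j=3}^6\theta(a_2+a_j)-\theta(a_2\pm w)\prod_{j=3}^6\theta(a_1+a_j)=\chi(a_2)\,\theta(a_1-a_2)\,\bigl(g(w)+g(-w)\bigr)\,.
\end{equation}
For a function $f$ of period $4\pi r$, let $\langle f\rangle=\sum_y\frac{1}{4\pi r}\int_0^{4\pi r}f(z,y)\,dz$. Then $I(a^{(j)})=\frac\lambda2\langle\Delta_{a^{(j)}}\rangle$.

The reflection $w\to-P-w$ preserves the product over $j$ in $G$. With $v=P+2w$, the denominator of $G$ is $\Gamma(\pm v)\,\theta(-v)$, and the reflection sends $v$ to $-v$. So by \eqref{theta}
\[
\frac{G(-P-w)}{G(w)}=\chi(v)\,\frac{\theta(-v)}{\theta(v)}=-1\,.
\]
By \eqref{hol}, $G$ is holomorphic on the strip $-\frac12\im P\leq\im w\leq0$, because there the arguments of $\Gamma$ have imaginary part positive in the numerator and at most $\im P$ in the denominator. By Cauchy's theorem $\langle G\rangle$ may be computed along the lower edge of the strip. The reflection maps that edge to itself, so $\langle G\rangle=0$.

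Now multiply \eqref{four} by the even function $\Delta_a(w)$ and apply $\langle\,\cdot\,\rangle$. The right side gives a multiple of $\langle G\rangle=0$, so
\[
I(a^{(1)})\prod_{j=3}^6\theta(a_2+a_j)=I(a^{(2)})\prod_{j=3}^6\theta(a_1+a_j)\,.
\]
By \eqref{shift}, multiplication by $R(a)\,\theta(a_1+a_2)$ turns this into $I(a^{(1)})R(a^{(2)})=I(a^{(2)})R(a^{(1)})$. The claim follows by symmetry.

\step{Step 2. The ratio is constant}
Eliminate $a_6$, and regard $F$ as a function of $u\in(\Z/r\Z)^5$ and of $t$ in the convex tube
\[
\{t\in\mathbb{C}^5:\ \im t_j>0,\ \ \im(t_1+\cdots+t_5)<\im C\}\,.
\]
It is holomorphic, with period $4\pi r$ in each $t_j$. So on the whole tube it has an expansion
\[
F(t,u)=\sum_{n\in\Z^5}F_n(u)\,\e^{\ii n\cdot t/(2r)}\,,
\]
the Laurent series in the variables $\e^{\ii t_j/(2r)}$. With $\delta_j$ the $j$th unit vector, the equality $F(a^{(j)})=F(a^{(6)})$ of Step 1 reads
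\[
F(t+\pi\sigma\delta_j,\,u-\delta_j)=F(t,u)\,,\qquad j=1,\ldots,5\,.
\]
It holds on the non-empty smaller tube where $\im(t_1+\cdots+t_5)<\im Q$. Comparing Fourier coefficients there gives
\begin{equation}\label{coef}
\e^{\ii\pi\sigma n_j/(2r)}\,F_n(u-\delta_j)=F_n(u)\,.
\end{equation}
Applying this $r$ times gives $\e^{\ii\pi\sigma n_j/2}F_n(u)=F_n(u)$. Since $\im\sigma>0$, it follows that $F_n=0$ for all $n\neq0$. By \eqref{coef} again, $F_0$ does not depend on $u$. Thus $F$ is constant.

\step{Step 3. The constant is $1$}
Write $\Gamma(z)$ for $\Gamma(z,0)$. The function $\beta(z)=(1-\e^{\ii z})\Gamma(z)$ is holomorphic near the real axis. At $z=0$ all factors with $j,k\geq1$ cancel in \eqref{Gamma}, so $\beta(0)=1/\lambda$. For small $\epsilon>0$ take the admissible parameters
\[
u_1=\cdots=u_6=0,\qquad t_1=\ii\epsilon+\tfrac\pi2,\qquad t_2=\ii\epsilon-\tfrac\pi2,\qquad t_3=\cdots=t_6=b=\tfrac{\ii}{2}(\eta-\epsilon)\,,
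\]
and let $\epsilon\to0$. Since $\Gamma(\ii\eta)^2=1$ by \eqref{refl},
\[
\frac{R(a)}{\Gamma(2\ii\epsilon)}=\Gamma(b+\ii\epsilon\pm\tfrac\pi2)^4\,\Gamma(2b)^6\ \longrightarrow\ A=\Gamma(\tfrac{\ii\eta}{2}\pm\tfrac\pi2)^4\neq0\,.
\]
In $I(a)$ the terms with $y\neq0$ stay bounded by \eqref{hol}, whereas $\Gamma(2\ii\epsilon)\to\infty$. The integral with $y=0$ is twice the integral over $0\leq z\leq\pi$, and there
\[
\frac{\Delta_a(z,0)}{\Gamma(2\ii\epsilon)}=\frac{1-\e^{-2\epsilon}}{|1-\e^{-\epsilon+\ii(z-\pi/2)}|^2}\cdot
\frac{\beta\bigl(\ii\epsilon\pm(z-\frac\pi2)\bigr)\,\Gamma\bigl(\ii\epsilon\pm(z+\frac\pi2)\bigr)\,\Gamma(b\pm z)^4}{\beta(2\ii\epsilon)\,\Gamma(\pm2z)}\,.
\]
The first factor is the Poisson kernel, which is positive and concentrates its mass $2\pi$ at $z=\pi/2$. By \eqref{hol}, the second factor is jointly continuous for $0\leq z\leq\pi$ and small $\epsilon\geq0$. At $z=\pi/2$, $\epsilon=0$ it equals $\beta(0)A=A/\lambda$. Hence
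\[
\frac{I(a)}{\Gamma(2\ii\epsilon)}\ \longrightarrow\ \frac{\lambda}{4\pi}\cdot2\cdot2\pi\cdot\frac{A}{\lambda}=A\,.
\]
So $F=1$, which proves \eqref{main} and \eqref{str}.\hfill$\square$

\section{The identity \eqref{four}}\label{app:theta}

Let $a_1+\cdots+a_6=Q$, and consider
\begin{equation}
\psi(v)=\chi(v)\,\frac{\theta(v+a_3)\,\theta(v+a_4)\,\theta(v+a_5)\,\theta(v+a_6)}{\theta(v-a_1)\,\theta(v-a_2)\,\theta(v-w)\,\theta(v+w)}\,.
\end{equation}
By \eqref{theta}, the shift $v\to v+Q$ multiplies $\psi$ by $\chi(Q-\sum a_j)=1$. The shift $v\to v+T$ multiplies it by $\e^{2\pi\ii(1-\sum u_j)/r}=1$. So $\psi$ is an elliptic function on the torus $X/\Lambda\cong\mathbb{C}/(2\pi\Z+r\pi\tau\Z)$, and its residues sum to zero.

Both sides of \eqref{four} are meromorphic, so the points $a_1,a_2,w,-w$ may be assumed distinct modulo $\Lambda$. Using $\theta(-v)=-\chi(-v)\theta(v)$, the residues at $a_1$, $a_2$ and $w$ are $1/\theta'(0)$ times
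\[
\frac{\chi(a_1)\prod_{j=3}^6\theta(a_1+a_j)}{\theta(a_1-a_2)\,\theta(a_1\pm w)}\,,\qquad
-\frac{\chi(a_1)\prod_{j=3}^6\theta(a_2+a_j)}{\theta(a_1-a_2)\,\theta(a_2\pm w)}\,,\qquad
\frac{\chi(a_1+a_2)\,g(w)}{\theta(a_1\pm w)\,\theta(a_2\pm w)}\,.
\]
The residue at $-w$ is the third of these with $g(-w)$ in place of $g(w)$. Multiplying the sum of the four by $\chi(-a_1)\,\theta(a_1-a_2)\,\theta(a_1\pm w)\,\theta(a_2\pm w)$ gives \eqref{four}.

\section{Elementary identities}\label{app:useful}

The formulas below also appear in \cite{Kels}. They are derived here to keep the proof self-contained.

\step{The properties of $\theta$}
The quotient $E(v)/E(v+P)$ consists of the factors of $E(v)$ with $j=0$. Applying this to $v$ and to $Q-v$ gives
\begin{equation}\label{thetaprod}
\theta(v)=\e^{\phi(v)}\prod_{\substack{k\geq0\\ k\equiv-m}}(1-\e^{\ii z}q^k)\prod_{\substack{k\geq1\\ k\equiv m}}(1-\e^{-\ii z}q^k)\,,
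\end{equation}
where $\phi(v)=\varphi(v+P)-\varphi(v)$. This shows that $\theta$ is holomorphic, with simple zeros exactly on $\Lambda$. Substitution of \eqref{varphi} gives, for $1\leq m\leq r$,
\begin{equation}
2r\,\phi(v)=\tfrac13\zeta(r^2-1)-\ii\pi(\tau+2)\,m(r-m)+\ii(z+\pi)(r+1-2m)\,,
\end{equation}
and the formula for $\theta(v+T)$ follows.

Next compare $v$ with $-v$. If $m<r$, the product in \eqref{thetaprod} is the same for both, and $\phi(v)-\phi(-v)=\ii\pi+\ii(z-2\pi m)/r$. If $m=r$, the ratio of the products is $-\e^{\ii z}$, and $\phi(v)-\phi(-v)=\ii z/r-\ii z$. In both cases $\theta(v)=-\chi(v)\theta(-v)$. Finally, by \eqref{refl},
\[
\theta(v+Q)=\frac{\Gamma(v+C)}{\Gamma(v+Q)}=\frac{\Gamma(P-v)}{\Gamma(-v)}=\theta(-v)\,.
\]

\step{The relation \eqref{kappaeq}}
Put $c_n=(1-(pq)^{2rn})/\bigl((1-p^{2rn})(1-q^{2rn})\bigr)$. Summing geometric series gives $\sum_{j\equiv k}(p^{2j+1}q^{2k+1})^n=c_n/(2\sinh2n\eta)$. Expand the logarithm of \eqref{Phi}, and pair $n$ with $-n$ in \eqref{kappa}. For $0<\re\alpha<\re\eta$ this gives
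\[
\log\Phi_{r,0}\bigl(\ii(\eta-2\alpha)\bigr)=\sum_{n\geq1}\frac{c_n}{n}\,\frac{\sinh2n(\eta-2\alpha)}{\sinh2n\eta}\,,\qquad
\log\kappa(\alpha)=\sum_{n\geq1}\frac{c_n}{n}\,\frac{\sinh4n\alpha}{\sinh4n\eta}\,.
\]
Then \eqref{kappaeq} follows term by term from
\[
\sinh4n(\eta-\alpha)-\sinh4n\alpha=2\cosh2n\eta\,\sinh2n(\eta-2\alpha)\,.
\]

\end{document}
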